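\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Div}{\mathit{Div}}
\newcommand{\Tf}{\mathit{Tf}}
\newcommand{\T}{\mathrm T}
\newcommand{\tor}{\mathrm t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{RD, Ore, and existentially closed domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
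We prove that every ring without zero-divisors embeds in one that has exactly six finitely presented left modules, all of them direct sums of cyclically presented ones. Indeed, every existentially closed domain is of this kind, Thm.~\ref{six}. Hence every domain embeds in an RD-domain, and RD-domains need not be Ore, even if they are hereditary, Thm.~\ref{hered}. We also exhibit a two-sided B\'ezout domain that is not RD, Thm.~\ref{bezout}. This answers two questions of Puninski, Prest, and Rothmaler. Finally, the divisible and the torsion-free modules need not generate dual definable subcategories, Thm.~\ref{notdual}.
\end{abstract}

\maketitle

By a \emph{domain} we mean a nonzero associative ring with $1$, commutative or not, that has no zero-divisors. A submodule $M$ of a left $R$-module $N$ is \emph{relatively divisible} if $rN\cap M=rM$ for all $r\in R$, and $R$ is an \emph{RD-ring} if all relatively divisible submodules are pure. Over such a ring, solvability of systems of linear equations reduces to that of single equations $rx=m$.

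By Warfield \cite{War}, the commutative RD-domains are the Pr\"ufer domains. Noncommutative ones were investigated by Puninski, Prest, and Rothmaler \cite{PPR}. Their examples include uniserial domains, principal ideal domains, and the first Weyl algebra in characteristic $0$. They asked whether two basic features of the commutative theory persist. Does every RD-domain have a division ring of fractions, i.e., is it Ore \cite[Quest.~5]{PPR}? Is every two-sided B\'ezout domain RD \cite[Quest.~6]{PPR}? Both questions come up again in Rothmaler's work on relative Mittag-Leffler modules \cite[Sect.~6]{Rot}, whose final results are proved for domains that are assumed to be RD as well as Ore.

We answer both in the negative. The first answer comes from the following embedding theorem, which is our main result (Theorem~\ref{six} and Corollary~\ref{embed}).

\smallskip
\emph{Every domain embeds in a domain $S$ whose finitely presented left modules are, up to isomorphism, precisely
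\[0,\qquad S,\qquad S^2,\qquad W,\qquad W\oplus S,\qquad W\oplus S^2,\]
where $W=S/Sa$ for an arbitrary nonzero non-unit $a$. Every existentially closed domain $S$ has this property.}
\smallskip

No domain has fewer than six such modules. The ring $S$ is RD, and since $S^2\cong S^3$, it has no homomorphism to a division ring. Thus the RD property places no restriction at all on the subrings of a domain.

The method of adjoining universal maps between projective modules is due to Bergman \cite{Ber}, and domains without invariant basis number were constructed by Leavitt \cite{Lea} and Cohn \cite{CoIBN}. What we add is that an isomorphism between two \emph{non-projective} modules can be adjoined without creating zero-divisors, provided both are cokernels of what we call regular maps, Proposition~\ref{iso}. We first find such an isomorphism over a ring with zero-divisors. We then perturb it by free variables and show that all leading terms lie in a domain. The outcome resembles the theorem of Higman, Neumann, and Neumann that every torsion-free group embeds in a group with two conjugacy classes \cite{HNN}. Domains with only one module $R/Ra$ other than $0$ and $R$ have been met before, namely the nearly simple uniserial domains \cite{Pun}, but these are Ore.

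Section~\ref{adjoin} contains the constructions and Section~\ref{ec} the main theorem. There we also obtain a hereditary RD-domain that is not Ore, and we check that the description of relative Mittag-Leffler modules from \cite{Rot} extends to all RD-domains.

The B\'ezout domain that is not RD is an explicit ring of skew power series, see Section~\ref{bez}. H\"agg and M\"ortberg \cite{HM} recently found a commutative B\'ezout domain that is not an elementary divisor domain. Being Pr\"ufer, their ring is RD, so its finitely presented modules are still summands of direct sums of cyclic modules. Over our ring this fails, and it fails with `$n$-generated' in place of `cyclic' for every $n$.

Section~\ref{dual} concerns \cite[Quest.~4.6]{Rot}, which asks over which rings the divisible and the torsion-free modules generate dual definable subcategories. It was left open there whether all rings qualify. We give a commutative ring that does not.

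\section{Background}

\subsection{Conventions}
Modules are left modules unless we say otherwise. Homomorphisms are written on the right, so that $fg$ means `first $f$, then $g$' and $\End({}_RR)=R$. We put $M^\vee=\Hom_R(M,R)$ and use the same symbol for right modules and for maps. In Sections 1--3, \emph{projective} means finitely generated projective. The letter $k$ denotes a field, and unadorned tensor products are over $k$.

\subsection{RD-rings}
Following Hattori \cite{Hat}, a module $M$ is \emph{torsion-free} if $rm=0$ implies that $m$ lies in $IM$, where $I$ is the right annihilator of $r$. It is \emph{divisible} if $rM$ contains every element killed by the left annihilator of $r$. Over a domain these are the usual notions. As in \cite{Rot}, $\Tf$ and $\flat$ are the classes of torsion-free and of flat left modules, while $\Div$ and $\sharp$ are those of divisible and of absolutely pure right modules. For the next fact see \cite{PPR} or \cite[Sect.~2.4.2]{Pre}.

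\begin{fact}\label{RD}
\begin{enumerate}[\upshape(1)]
\item A ring $R$ is RD if and only if every finitely presented module is a direct summand of a direct sum of modules $R/Rr$ with $r\in R$. This condition is left-right symmetric.
\item Over an RD-ring, $\Tf=\flat$ and $\Div=\sharp$.
\item An RD-domain is left and right semi-hereditary.
\end{enumerate}
\end{fact}

\subsection{Regular maps}
A map $\alpha$ between projective modules is \emph{regular} if both $\alpha$ and $\alpha^\vee$ are injective. Then $(\coker\alpha)^\vee=0$, and $\alpha$ can be cancelled on either side in equations between maps of projective modules. Over a domain $R$, every nonzero map $R\to R$ is regular.

\begin{lem}\label{decomp}
Let $h:P\to G$ be an injective map of projective modules such that $\ker h^\vee$ is a direct summand of $G^\vee$. Then $\coker h$ is the direct sum of a projective module and the cokernel of a regular map.

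Over a two-sided semi-hereditary ring, every finitely presented module has such a decomposition.
\end{lem}
\begin{proof}
Dualizing a decomposition of $G^\vee$, write $G=G_0\oplus Q$ so that $\ker h^\vee$ consists of the functionals vanishing on $Q$. These all vanish on $Ph$, hence $Ph\subseteq Q$. The induced map $\alpha:P\to Q$ is regular, and $\coker h\cong G_0\oplus\coker\alpha$.

Over a two-sided semi-hereditary ring, kernels of maps between projective modules are direct summands, on either side. So any presentation can be restricted to an injective one, to which the first part applies.
\end{proof}

\subsection{Existentially closed domains}\label{ecback}
A domain $S$ is \emph{existentially closed} if every finite system of polynomial equations and inequations over $S$, in noncommuting unknowns, that is solvable in some domain containing $S$ is solvable in $S$. As the class of domains is universally axiomatizable, the usual chain construction \cite[Sect.~8.2]{Hod} gives the following.

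\begin{fact}\label{exist}
Every domain $R$ embeds in an existentially closed domain of cardinality at most $|R|+\aleph_0$.
\end{fact}

An existentially closed domain $S$ is an algebra over a field. This is clear in positive characteristic, and in characteristic $0$ the nonzero integers are invertible in the domain $\mathbb Q\otimes_{\mathbb Z}S$, hence in $S$.

The cokernels of two given matrices are isomorphic if and only if a certain finite system of matrix equations is solvable. So finitely presented $S$-modules that become isomorphic over a larger domain are already isomorphic. Since the projective modules are the cokernels of idempotent matrices, the same goes for statements of the form `$M\cong N\oplus P$ for some projective $P$.'

\section{Adjoining maps to a domain}\label{adjoin}

Throughout this section $R$ is a domain and a $k$-algebra. An \emph{extension} of $R$ is a $k$-algebra $R'\supseteq R$ that is again a domain. For a left module or map $M$ over $R$, we write $M'$ for $R'\otimes_RM$.

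\subsection{Free letters}
It is convenient to treat modules as objects of a $k$-linear category, to which we adjoin morphisms. A \emph{frame} is a full subcategory $\cC$ of the category of $R$-modules whose objects are finitely many nonzero submodules of free modules, among them $R$. We write $\cC(A,B)$ for the space of morphisms from $A$ to $B$.

Suppose $\cC\to\cC'$ is a $k$-linear functor that is the identity on objects, and put $R'=\cC'(R,R)$. For projective objects $P,Q$ of $\cC$ we have natural isomorphisms
\begin{equation}\label{transfer}
P'\cong\cC'(R,P),\qquad \cC'(P,Q)\cong\Hom_{R'}(P',Q').
\end{equation}
Indeed, this is clear for $P=Q=R$, and it passes to finite direct sums and to direct summands (in the additive hulls of the two categories). In particular, $(P')^\vee\cong\cC'(P,R)$.

Let $\cD$ be any $k$-linear category and $Z$ a finite set of \emph{letters}, each $l\in Z$ having a source $s(l)$ and a target $t(l)$ among the objects. In the category $\cD\langle Z\rangle$ obtained by freely adjoining the letters, the space of morphisms from $A$ to $B$ is the direct sum, over all words $\omega=l_1\cdots l_n$, of the spaces
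\begin{equation}\label{word}
\cD(A,s(l_1))\otimes\cD(t(l_1),s(l_2))\otimes\dots\otimes\cD(t(l_n),B).
\end{equation}
Here $c_0\otimes\dots\otimes c_n$ stands for $c_0l_1c_1\cdots l_nc_n$ and has \emph{degree} $n$. The empty word contributes $\cD(A,B)$. The \emph{leading term} of a nonzero morphism is its nonzero component of highest degree. If $\cC\subseteq\cD$, then $\cC\langle Z\rangle\subseteq\cD\langle Z\rangle$.

Call a bilinear map \emph{nonsingular} if it is nonzero on every pair of nonzero vectors.

\begin{lem}\label{tensor}
\begin{enumerate}[\upshape(1)]
\item If $V_1\times V_2\to V$ is nonsingular, then so is the induced map $(A\otimes V_1)\times(V_2\otimes B)\to A\otimes V\otimes B$, for all vector spaces $A,B$.
\item If $\cC$ is a frame, then $\cC\langle Z\rangle(R,R)$ is an extension of $R$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write the two vectors as $\sum a_i\otimes v_i$ and $\sum w_j\otimes b_j$, with the $a_i$ independent, the $b_j$ independent, and all $v_i,w_j\ne0$. Their product $\sum a_i\otimes v_iw_j\otimes b_j$ is nonzero.

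(2) A nonzero homomorphism from $R$ to an object of $\cC$ is injective. Hence composition $\cC(A,R)\times\cC(R,B)\to\cC(A,B)$ is nonsingular. By (1), the product of two nonzero elements belonging to single words is nonzero. For arbitrary elements, order the words by length and then lexicographically, and consider the largest words that occur.
\end{proof}

\begin{lem}\label{easy}
\begin{enumerate}[\upshape(1)]
\item Given nonzero projective modules $P_1,P_2$, there is an extension $R'$ with non-invertible regular maps $P_1'\to R'$ and $R'\to P_2'$.
\item Given a nonzero projective module $P\not\cong R$, there is an extension $R'$ with nonzero maps $u:R'\to P'$ and $v:P'\to R'$ such that $uv=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Adjoin two letters to the frame on $R,P_1,P_2$. By \eqref{word}, composing with a letter on either side is injective, so the letters are regular by \eqref{transfer}. They are not invertible because they have positive degree.

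(2) Let $\cC$ be the frame on $R,P$ and $\cC'=\cC\langle u,v\rangle/(uv)$. The morphisms of $\cC'$ are described by \eqref{word}, except that at each occurrence of $uv$ in a word the factor $\cC(P,P)$ is replaced by $\cC(P,P)/k1$. In particular, $u,v\neq0$. A composite $P\to R\to P$ of nonzero maps is nonzero. It is not a scalar either, for otherwise $P$ would be a direct summand of the indecomposable module ${}_RR$. So the proof of Lemma~\ref{tensor}(2) applies.
\end{proof}

\subsection{Splitting off a kernel}

\begin{lem}\label{split}
Let $h:F\to G$ be a map of projective modules. There is an extension $R'$ such that $\ker h'$ is a direct summand of $F'$ and such that $(h')^\vee$ is injective if $h^\vee$ is.
\end{lem}
\begin{proof}
We may assume $h\ne0$. Factor $h$ through its image $U$ as $h=\pi\iota$. Let $\cC$ be the frame on $R,F,U,G$, and let $\cD$ be the category with the same objects and all $k$-linear maps. Choose $\sigma_0\in\cD(U,F)$ with $\sigma_0\pi=1$. Then $\theta=1-\pi\sigma_0$ projects $F$ onto $\ker h$. Take a letter $z:U\to F$ and put
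\[\sigma=\sigma_0+z\theta\in\cD\langle z\rangle(U,F).\]
As $\theta\pi=0$, we have $\sigma\pi=1$. Let $\cC'$ be the $k$-linear subcategory generated by $\cC$ and $\sigma$, and let $R'=\cC'(R,R)$.

We determine the leading terms in $\cC'(A,B)$. Let $H_n$ be the span of the products with at most $n$ factors $\sigma$. For $n\geq1$ and $c_i$ in $\cC$, the component of degree $n$ of $c_0\sigma c_1\cdots\sigma c_n$ is $c_0\otimes\theta c_1\otimes\dots\otimes\theta c_n$, an element of
\[L_n(A,B)=\cC(A,U)\otimes\bigl(\theta\cC(F,U)\bigr)^{\otimes(n-1)}\otimes\theta\cC(F,B).\]
If $\theta c_i=0$, then $c_i=\pi c$ for some $R$-linear map $c$. In that case $\sigma c_i=c$, and the product lies in $H_{n-1}$. Therefore
\[c_0\otimes\theta c_1\otimes\dots\otimes\theta c_n\longmapsto c_0\sigma c_1\cdots\sigma c_n+H_{n-1}\]
is a well-defined surjection $L_n(A,B)\to H_n/H_{n-1}$, and taking components of degree $n$ is inverse to it. Thus the leading term of every nonzero element of $\cC'(A,B)$ lies in some $L_n(A,B)$, where $L_0(A,B)=\cC(A,B)$.

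The last tensor factor of $L_m(R,R)$ consists of $k$-linear maps into $R$, and the nonzero members of the first factor of $L_n(R,R)$ are injective. By Lemma~\ref{tensor}(1), $R'$ is a domain.

Since $\iota$ has a retraction in $\cD$, an element $f\in\cC'(R,F)$ satisfies $fh=0$ if and only if $f\pi=0$, that is, if and only if $f\pi\sigma=0$. As $\pi\sigma$ is idempotent, $\ker h'$ is a direct summand.

Finally, let $h^\vee$ be injective. Left multiplication by $h$ is then injective on $\cC(G,R)$ and, since $U$ embeds in a free module, on $\cC(G,U)$. So it is injective on every $L_n(G,R)$, and hence on $\cC'(G,R)$.
\end{proof}

\begin{cor}\label{regularize}
For every finitely presented module $M$ there is an extension $R'$ such that $M'$ is the direct sum of a projective module and the cokernel of a regular map.
\end{cor}
\begin{proof}
Apply the lemma to a presentation of $M$ and restrict to a complement of the kernel. This reduces us to $M=\coker h$ with $h$ injective. Now apply the lemma for right modules to $h^\vee$, whose dual is $h$. Over the resulting extension, $h$ is still injective and $\ker h^\vee$ is a direct summand. Conclude by Lemma~\ref{decomp}.
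\end{proof}

\subsection{Making two cokernels isomorphic}
The next result is the heart of the paper. The passage from an invertible block matrix to an isomorphism of cokernels is the classical one, cf.\ \cite[Sect.~0.5]{CoFIR}. The point is that $R'$ is a domain.

\begin{prop}\label{iso}
Let $\alpha:P_1\to Q_1$ and $\beta:Q_2\to P_2$ be regular maps, neither of them invertible. There is an extension $R'$ and an isomorphism
\[X:P_1'\oplus P_2'\longrightarrow Q_1'\oplus Q_2'\]
such that the $(1,1)$-entry of $X$ is $\alpha'$ and the $(2,2)$-entry of $X^{-1}$ is $\beta'$. Consequently, $\coker\alpha'\cong\coker\beta'$.
\end{prop}
\begin{proof}
The last statement follows from the first, since $X^{-1}$ induces an isomorphism
\[\coker\alpha'\cong\frac{Q_1'\oplus Q_2'}{P_1'X+Q_2'}\longrightarrow\frac{P_1'\oplus P_2'}{P_1'+Q_2'X^{-1}}\cong\coker\beta'.\]

The hypotheses force the four modules to be nonzero. Let $\cC$ be the frame on them and $R$, and take letters $z:Q_1\to Q_2$ and $w:P_2\to P_1$. We adjoin to $\cC$ six generators
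\[[\alpha z],\quad[w\alpha],\quad[w\alpha z],\quad[z\beta],\quad[\beta w],\quad[z\beta w].\]
Each is a single new symbol, with the source and target of the product inside the brackets. We also write $[\alpha]=\alpha$ and $[\beta]=\beta$. Let $\cC'$ be the category defined by these generators and the relations $XY=1$ and $YX=1$, where
\[X=\begin{pmatrix}[\alpha]&[\alpha z]\\ {[w\alpha]}&[w\alpha z]\end{pmatrix},\qquad
Y=\begin{pmatrix}[z\beta w]&-[z\beta]\\-[\beta w]&[\beta]\end{pmatrix}.\]
By \eqref{transfer}, it suffices to show that $R'=\cC'(R,R)$ is a domain containing $R$.

Writing out the eight relations, we see that each of the differences
\begin{align}
[p\alpha z][\beta q]-[p\alpha][z\beta q]&\qquad(p,q\text{ each empty or }w),\label{relz}\\
[p\beta w][\alpha q]-[p\beta][w\alpha q]&\qquad(p,q\text{ each empty or }z)\label{relw}
\end{align}
is $0$ or $\pm1$. Let $H_n\subseteq R'$ be spanned by those products of generators and morphisms of $\cC$ in which the letters $z,w$ occur at most $n$ times altogether. Put $H_{-1}=0$.

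\smallskip
\emph{Step 1: a representation of $\cC'$.}
Fix an infinite set $I$ with $|I|\geq\dim_kR$. Embed $\cC$ in the category $\cD$ with the same objects and $\cD(A,B)=\Hom_k(A^{(I)},B^{(I)})$. There $\alpha$ and $\beta$ are injective linear maps whose cokernels both have dimension $|I|$. So we may write $Q_1^{(I)}=P_1^{(I)}\oplus N$ and $P_2^{(I)}=N\oplus Q_2^{(I)}$ for one vector space $N$, with $\alpha$ and $\beta$ the inclusions. The identity of $P_1^{(I)}\oplus N\oplus Q_2^{(I)}$ is then an invertible matrix $X_0$ over $\cD$ with $(1,1)$-entry $\alpha$, whose inverse has $(2,2)$-entry $\beta$. The mutually inverse matrices
\[\begin{pmatrix}1&0\\w&1\end{pmatrix}X_0\begin{pmatrix}1&z\\0&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&-z\\0&1\end{pmatrix}X_0^{-1}\begin{pmatrix}1&0\\-w&1\end{pmatrix}\]
retain these two entries. Sending $X$ and $Y$ to them defines a functor $\Phi:\cC'\to\cD\langle z,w\rangle$ that extends the embedding of $\cC$. In particular, $R$ embeds in $R'$.

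For each generator $[s]$, the leading term of $\Phi([s])$ is $s$. Hence the component of degree $n$ of $\Phi$ is a linear map
\[\Phi_n:H_n/H_{n-1}\longrightarrow\cC\langle z,w\rangle(R,R),\]
which acts on a product with $n$ letters by erasing the brackets. We are going to prove that $\Phi_n$ is injective. Granting this, the image under $\Phi$ of any nonzero element of $R'$ is nonzero and has its leading term in $\cC\langle z,w\rangle(R,R)$. That ring is a domain by Lemma~\ref{tensor}(2), and therefore so is $R'$.

The case $n=0$ is clear. For $n\geq1$ we must show that brackets can be put back unambiguously modulo $H_{n-1}$.

\smallskip
\emph{Step 2: inserting brackets.}
Put $z^-=w^+=\alpha$ and $z^+=w^-=\beta$. The generators are then the symbols $[l^-l]$, $[l\,l^+]$, and $[l\,l^+m]$, where $l,m$ are distinct letters (so that $l^+=m^-$).

Fix a word $\omega=l_1\cdots l_n$, and let $V_0\otimes\dots\otimes V_n$ be its component \eqref{word} in $\cC\langle z,w\rangle(R,R)$. Define subspaces of $V_i$ as follows, with $c$ ranging over the appropriate morphisms of $\cC$:
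\begin{align*}
A_i&=\{l_i^+c\}\quad(i>0),\qquad\qquad B_i=\{c\,l_{i+1}^-\}\quad(i<n),\\
C_i&=\begin{cases}\{l_i^+c\,l_{i+1}^-\}&\text{if }l_i=l_{i+1},\\
\{l_i^+c\,l_{i+1}^-\}\oplus k\,l_i^+&\text{if }l_i\ne l_{i+1}\end{cases}\qquad(0<i<n).
\end{align*}
Then $C_i\subseteq A_i\cap B_i$. By regularity, $c$ is uniquely determined in each of these expressions. The sum is direct because an equation $\gamma=\gamma c\gamma$ with $\gamma\in\{\alpha,\beta\}$ would, by cancellation, make $\gamma$ invertible.

An \emph{orientation} of $\omega$ is a sequence $\eps\in\{+,-\}^n$. We say that $l_i$ \emph{claims} $V_i$ if $\eps_i=+$, and that it claims $V_{i-1}$ if $\eps_i=-$. Let $V_i^\eps$ be $V_i$, $A_i$, $B_i$, or $C_i$, according as $V_i$ is claimed by no letter, by $l_i$ only, by $l_{i+1}$ only, or by both. Put $V^\eps=V_0^\eps\otimes\dots\otimes V_n^\eps$.

We define a linear map $\lambda_\eps:V^\eps\to H_n/H_{n-1}$. It suffices to do so on tensors $v_0\otimes\dots\otimes v_n$ in which each doubly claimed entry is either of the form $l_i^+c\,l_{i+1}^-$ or, with $l_i\ne l_{i+1}$, equal to $l_i^+$. In the product $v_0l_1v_1\cdots l_nv_n$, enclose each letter in brackets together with the adjacent factor $\alpha$ or $\beta$ of the entry it claims. If a doubly claimed entry is of the second kind, use the single bracket $[l_il_i^+l_{i+1}]$. For example, if $\omega=wz$ and $\eps=(+,-)$, then
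\[c_0\otimes\alpha c\alpha\otimes c_2\mapsto c_0[w\alpha]c[\alpha z]c_2,\qquad
c_0\otimes\alpha\otimes c_2\mapsto c_0[w\alpha z]c_2.\]
By the uniqueness and directness just noted, $\lambda_\eps$ is well defined. Clearly $\Phi_n(\lambda_\eps(v))=v$. Moreover, every product of generators and morphisms of $\cC$ with $n$ letters represents some $\lambda_\eps(v)$, for its brackets determine a word and an orientation.

\smallskip
\emph{Step 3: if $\eps$ and $\delta$ differ in one place only, then $\lambda_\eps=\lambda_\delta$ on $V^\eps\cap V^\delta$.}
Say $\eps_i=-$ and $\delta_i=+$, and suppose $l_i=z$. The intersection is the tensor product of the spaces $V_j^\eps\cap V_j^\delta$. So it is spanned by tensors $v$ as in Step 2 with $v_{i-1}\in V_{i-1}^\eps$ and $v_i\in V_i^\delta$.

If $l_{i-1}=w$ claims $V_{i-1}$ and $v_{i-1}=\alpha$, put $p=w$. Otherwise $v_{i-1}$ ends in a factor $\alpha$ that no letter to its left uses, and we let $p$ be empty. Symmetrically, put $q=w$ if $l_{i+1}=w$ claims $V_i$ and $v_i=\beta$, and let $q$ be empty otherwise. Then $\lambda_\eps(v)$ and $\lambda_\delta(v)$ are represented by
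\[f\,[p\alpha z][\beta q]\,g\qquad\text{and}\qquad f\,[p\alpha][z\beta q]\,g\]
with the same products $f$ and $g$. By \eqref{relz}, their difference lies in $H_{n-1}$. For $l_i=w$ argue in the same way with \eqref{relw}.

\smallskip
\emph{Step 4: the maps $\lambda_\eps$ have a common linear extension to $\sum_\eps V^\eps$.}
Choose a basis of each $V_i$ that contains bases of those of $A_i,B_i,C_i$ that are defined. (For $0<i<n$, extend a basis of $C_i$ to $A_i\cap B_i$, then separately to $A_i$ and to $B_i$, and finally to $V_i$.) Every $V^\eps$ is spanned by tensors of basis vectors. It therefore suffices to prove $\lambda_\eps(v)=\lambda_\delta(v)$ for such a tensor $v\in V^\eps\cap V^\delta$.

We use induction on the number of places where $\eps$ and $\delta$ differ. Exchanging them if necessary, assume there is an $i$ with $\eps_i=+$ and $\delta_i=-$, and take the least such $i$. Let $\eta$ be obtained from $\eps$ by changing $\eps_i$ to $-$. This affects only the claims on $V_{i-1}$ and $V_i$. The space $V_i$ loses a claim, so $V_i^\eps\subseteq V_i^\eta$. Under $\eta$, the space $V_{i-1}$ is claimed by $l_i$, just as under $\delta$. If it is also claimed by $l_{i-1}$, then $\eps_{i-1}=+$, hence $\delta_{i-1}=+$ by minimality of $i$. So $V_{i-1}^\delta\subseteq V_{i-1}^\eta$. It follows that $v\in V^\eta$. Now $\lambda_\eps(v)=\lambda_\eta(v)$ by Step 3, and $\lambda_\eta(v)=\lambda_\delta(v)$ by induction.

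\smallskip
Taking the direct sum over all words of length $n$, we obtain a linear map $\lambda$ onto $H_n/H_{n-1}$ with $\Phi_n(\lambda(v))=v$ for all $v$. Hence $\Phi_n$ is injective.
\end{proof}

\section{RD-domains that are not Ore}\label{ec}

\subsection{Modules over existentially closed domains}

\begin{thm}\label{six}
Let $S$ be an existentially closed domain.
\begin{enumerate}[\upshape(1)]
\item $S$ is left and right semi-hereditary, and $S^2\cong S^3$.
\item $S$ has nonzero non-units $a$, and up to isomorphism the module $W=S/Sa$ does not depend on the choice of $a$.
\item Every finitely presented left $S$-module is isomorphic to exactly one of
\[0,\qquad S,\qquad S^2,\qquad W,\qquad W\oplus S,\qquad W\oplus S^2.\]
\end{enumerate}
The same holds for right modules.
\end{thm}
\begin{proof}
The opposite ring is existentially closed too, so we treat only left modules. By Section~\ref{ecback}, $S$ is an algebra over a field, and isomorphisms found over extensions descend to $S$.

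Let $P_1,P_2$ be nonzero projective modules. Lemma~\ref{easy}(1), followed by Proposition~\ref{iso} with $Q_1$ and $Q_2$ free of rank one, makes $P_1\oplus P_2$ free of rank two over an extension. Hence
\begin{equation}\label{sum}
P_1\oplus P_2\cong S^2.
\end{equation}
In particular $S^3\cong S^2$, so $S$ is not a division ring. Fix a nonzero non-unit $a$ and put $W=S/Sa$. Since $S$ is existentially closed, $a$ is a non-unit in every extension $S'$, where it thus defines a non-invertible regular map $S'\to S'$.

Let $M$ be finitely presented. By Corollary~\ref{regularize}, over some extension it becomes the direct sum of a projective module and the cokernel of a regular map $\alpha$. If $\alpha$ is not invertible, Proposition~\ref{iso} with $\beta=a$ gives a further extension over which this cokernel is isomorphic to that of $a$. Descending to $S$, we get $M\cong P$ or $M\cong W\oplus P$ with $P$ projective.

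If $b$ is another nonzero non-unit, then $S/Sb$ is nonzero and has zero dual, so it is isomorphic to $W$. This proves (2). Further, every finitely presented module has projective dimension at most one. Hence finitely generated left ideals are projective, and (1) follows.

Now let $P$ be projective and isomorphic to neither $0$ nor $S$. The conclusion of Lemma~\ref{easy}(2) is an existential statement about an idempotent matrix defining $P$. So there are nonzero maps $u:S\to P$ and $v:P\to S$ with $uv=0$. The image of $v$ is projective, whence $P$ is the direct sum of the kernel of $v$ and a copy of its image. Both are nonzero, so $P\cong S^2$ by \eqref{sum}. Thus the list in (3) is complete.

Finally, for $M=P$ or $M=W\oplus P$, the canonical map $M\to M^{\vee\vee}$ has image isomorphic to $P$ and kernel $0$ or $W$, respectively. As $S$ is indecomposable, $S\not\cong S^2$, and so the six modules are distinct.
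\end{proof}

The last paragraph of the proof applies to any domain that has a nonzero non-unit, while a division ring has infinitely many finitely presented modules. So six is the least number possible.

\begin{cor}\label{embed}
Every domain $R$ embeds in an RD-domain of cardinality at most $|R|+\aleph_0$ that has exactly six finitely presented modules on either side. This RD-domain is neither left nor right Ore and has no homomorphism to a division ring.
\end{cor}
\begin{proof}
Combine Fact~\ref{exist}, the theorem, and Fact~\ref{RD}(1). An isomorphism $S^2\cong S^3$ is preserved by ring homomorphisms, whereas a one-sided Ore domain embeds in a division ring.
\end{proof}

In particular, a universal sentence that is true in all RD-domains is true in all domains.

\subsection{Hereditary examples}
Using only one of our constructions, we can keep the global dimension at one.

\begin{thm}\label{hered}
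Over every field $k$ there is a left and right hereditary RD-domain that is neither left nor right Ore.
\end{thm}
\begin{proof}
A $k$-algebra $R$ is \emph{quasi-free} \cite{CQ} if every homomorphism $R\to E/N$, where $N$ is a square-zero ideal of a $k$-algebra $E$, lifts to $E$. The second Hochschild cohomology of such an algebra vanishes, so $\Ext^2_R(A,B)=H^2(R,\Hom_k(A,B))=0$ for all modules $A,B$. Thus $R$ is left hereditary and, by symmetry, right hereditary.

Let $\alpha:P\to Q$ be a non-invertible regular map over a $k$-algebra $R$ that is a domain. Freely adjoin a letter $b:R\to R$. The resulting extension is free as a left and as a right $R$-module, so $\alpha$ stays regular and non-invertible. Let $R(\alpha)$ be the domain constructed in Proposition~\ref{iso} from $\alpha$ and $\beta=b$. Over it, $\coker\alpha$ becomes $R(\alpha)/R(\alpha)b$.

By the defining relations, extending a $k$-algebra homomorphism $R\to E$ to $R(\alpha)$ amounts to choosing an isomorphism
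\[(E\otimes_RP)\oplus E\longrightarrow(E\otimes_RQ)\oplus E\]
with $(1,1)$-entry $E\otimes_R\alpha$; the image of $b$ is read off from the inverse. Such an isomorphism over $E/N$ lifts to $E$. Indeed, the three other entries lift by projectivity, and a map of projective modules that is invertible modulo a nilpotent ideal is invertible. Hence, given $\psi:R(\alpha)\to E/N$, every lift of $\psi|_R$ extends to a lift of $\psi$.

Now form a continuous well-ordered chain of domains that starts with the free algebra $k\langle s,t\rangle$ and has successor steps $R\subseteq R(\alpha)$. By transfinite induction, all its members and its union are quasi-free, hence hereditary. In the first step use the regular map $R^2\to R$ given by $(f,g)\mapsto fs+gt$. This makes $R^3\cong R^2$ from then on. By Lemma~\ref{decomp}, a given finitely presented module over a member of the chain becomes, after at most one more step, the direct sum of a projective and a cyclically presented module. Proceed in $\omega$ rounds, each of which treats in turn all matrices over the ring reached at its start. The union is RD by Fact~\ref{RD}(1), and it is not Ore because $R^3\cong R^2$.
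\end{proof}

\subsection{Mittag-Leffler modules}\label{ML}
We recall some terminology from \cite{Rot}. Given a class $\mathcal K$ of right modules, $M$ is \emph{$\mathcal K$-Mittag-Leffler} if $(\prod N_i)\otimes_RM\to\prod(N_i\otimes_RM)$ is injective for all families $N_i\in\mathcal K$. The prefix is dropped when $\mathcal K$ consists of all right modules. The module $M$ is \emph{$\Tf$-atomic} if each tuple in $M$ satisfies a pp formula that implies, in all torsion-free modules, every other pp formula the tuple satisfies. A module is \emph{torsion} if it has no nonzero map to a torsion-free module, and $\T(M)$ is the largest torsion submodule of $M$. It contains the sum $\Theta(M)$ of all subgroups $\theta(M)$, where $\theta$ is a unary pp formula vanishing on $\Tf$ \cite[Lemma~5.3]{Rot}.

Over an Ore domain, $\T(M)$ is the set $\tor(M)$ of torsion elements. Whether the two can differ over an RD-domain was left open in \cite[Sect.~6]{Rot}. They can. In Theorem~\ref{six}, choose nonzero $a,b$ with $Sa\cap Sb=0$; then $b+Sa$ generates a free submodule of the torsion module $S/Sa$. Nevertheless, the reduction modulo torsion in \cite[Thm.~6.8]{Rot} survives with $\T$ in place of $\tor$.

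\begin{prop}
A module $M$ over an RD-domain is $\sharp$-Mittag-Leffler if and only if $M/\T(M)$ is Mittag-Leffler.
\end{prop}
\begin{proof}
Write $M=\varinjlim M_i$ with $M_i$ finitely presented, and let $N_i$ be the intersection of the kernels of all maps $M_i\to R$. By Fact~\ref{RD}(3) and Lemma~\ref{decomp}, $M_i/N_i$ is projective. So $M/N$ is flat for $N=\varinjlim N_i$, and $\T(M)\subseteq N$. A formula generating the pp type in $M_i$ of an element of $N_i$ vanishes on $R$, hence on $\flat=\Tf$. Therefore $N\subseteq\Theta(M)$. Thus $\Theta(M)=\T(M)=N$, and this submodule is pure.

The rest is the argument of \cite{Rot}. Here $\sharp$-Mittag-Leffler means $\Tf$-atomic \cite[Fact~3.1]{Rot}, and this property passes from $M$ to $M/\T(M)$ whenever $\Theta(M)=\T(M)$ is pure \cite[Lemma~5.8]{Rot}. Flat $\sharp$-Mittag-Leffler modules are Mittag-Leffler \cite[Thm.~3.9]{Rot}. Conversely, over a domain the character module of a divisible module $D$ is torsion-free, so $D\otimes_R\T(M)=0$. Hence $\T(M)$ is $\sharp$-Mittag-Leffler, and that class is closed under pure extensions \cite[Fact~3.1]{Rot}.
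\end{proof}

\section{B\'ezout domains that are not RD}\label{bez}

We use a skew version of the familiar $D+M$ construction. Let $\tau$ be the $k$-automorphism of $k(x)$ with $\tau(x)=x^{-1}$, and let $V=k(x)[[t;\tau]]$ be the ring of skew power series, in which $tc=\tau(c)t$. Put
\[R=k[x]+Vt.\]
A matrix $Xt$ with $X$ over $k(x)$ then meets the coefficient ring $k[x]$ on one side and $k[x^{-1}]$ on the other. This leaves its cokernel with few endomorphisms.

\begin{thm}\label{bezout}
\begin{enumerate}[\upshape(1)]
\item $R$ is a left and right B\'ezout domain.
\item For every $k$-algebra $\Lambda$ of finite dimension $n\geq1$ there is a finitely presented $R$-module $M$, whose least number of generators is $n$, and an ideal $N$ of $\End M$ with $N^2=0$ and $(\End M)/N\cong\Lambda$.
\item For no $m$ is every finitely presented $R$-module a direct summand of a direct sum of $m$-generated modules. In particular, $R$ is not RD.
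\end{enumerate}
\end{thm}
\begin{proof}
(1) The elements of $1+Vt$ are units of $R$. Hence every nonzero principal left ideal has the form
\[Rct^i=k[x]ct^i+Vt^{i+1}\]
with $0\neq c\in k(x)$, and $c\in k[x]$ if $i=0$. Two of these with different exponents are comparable. The sum of two with the same exponent is again of this form, since $k[x]c+k[x]d$ is a cyclic $k[x]$-module. As $\tau$ is bijective, right ideals behave in the same way.

(2) Given $A_1,\dots,A_d\in M_n(k)$, put
\[X=1+A_1x+\dots+A_dx^d+x^{d+1}\in M_n(k[x]),\qquad M=R^n/R^nXt.\]
Since $M/VtM\cong k[x]^n$, the module $M$ needs exactly $n$ generators. Its endomorphism ring is $\Gamma/M_n(R)Xt$, where $\Gamma$ consists of the $Q\in M_n(R)$ with $XtQ\in M_n(R)Xt$.

Extend $\tau$ to $V$ coefficientwise. The matrix $X$ is invertible over $k(x)$, and $XtQ=X\tau(Q)X^{-1}\cdot Xt$. So $Q\in\Gamma$ if and only if its constant term $Q_0$ with respect to $t$ satisfies
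\[\delta:=X\gamma X^{-1}\in M_n(k[x]),\qquad\text{where }\gamma=\tau(Q_0)\in M_n(k[x^{-1}]).\]
Suppose this holds. As $X$ is invertible over the local ring at $x=0$, the matrix $\gamma$ has no pole at $0$, so $\gamma\in M_n(k)$. As $x^{-d-1}X$ is invertible over the local ring at $\infty$, the matrix $\delta$ has no pole at $\infty$, so $\delta\in M_n(k)$. Evaluating at $0$ gives $\delta=\gamma$. Hence $Q_0=\gamma$ lies in the centralizer $C$ of $A_1,\dots,A_d$ in $M_n(k)$. The converse is clear, and so
\[\Gamma=C\oplus M_n(Vt).\]
Since $M_n(Vt^2)\subseteq M_n(R)Xt\subseteq M_n(Vt)$, the image $N$ of $M_n(Vt)$ in $\End M$ has square zero, and $(\End M)/N\cong C$. To obtain $C\cong\Lambda$, let the $A_i$ be the matrices of left multiplication on $\Lambda$ by the elements of a basis.

(3) Take $\Lambda=k[y]/(y^n)$ with $n>m$, so that $\End M$ is local. If $M$ were a summand of a direct sum of $m$-generated modules, its identity would be a finite sum of endomorphisms factoring through these. One of them would be invertible, and $M$ would be $m$-generated.
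\end{proof}

\begin{rem}
The smallest instance is the cokernel of
\[\begin{pmatrix}(1+x^2)t&xt\\0&(1+x^2)t\end{pmatrix},\]
which has a local endomorphism ring and is not cyclic.
\end{rem}

\begin{rem}
A commutative domain over which all torsion parts are pure is RD, and the concluding remarks of \cite{Rot} raise the noncommutative case. The theorem shows that the implication fails there, even for two-sided Ore domains. Indeed, torsion-free modules over a B\'ezout domain are flat, so all torsion parts over $R$ are pure.
\end{rem}

\section{Torsion-free and divisible modules}\label{dual}

Over a right P-coherent ring, i.e., one whose principal right ideals are finitely presented, $\Div$ and $\Tf$ are elementarily dual definable subcategories. Consequently, the $\Div$-Mittag-Leffler modules over such a ring are the $\Tf$-atomic ones \cite[Thm.~4.4, Cor.~4.5]{Rot}. We show that in general neither the duality of the generated definable subcategories nor this consequence holds. The ring is a variant of Kaplansky's well-known example of a finitely generated ideal that consists of zero-divisors and has zero annihilator.

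Let $B=k[x_1,x_2,x_3]$ and $\mathfrak m_0=(x_1,x_2,x_3)$. For a maximal ideal $\mathfrak m$ of $B$, let $E_{\mathfrak m}$ be the injective hull of $B/\mathfrak m$. Put $E=\bigoplus_{\mathfrak m\ne\mathfrak m_0}E_{\mathfrak m}$, and let $R=B\oplus E$ be the trivial extension, in which $E^2=0$. We write $E[J]$ for the annihilator of $J$ in $E$.

\begin{lem}\label{div}
Let $L$ be a finitely generated reflexive $B$-module such that $L_{\mathfrak m}$ is free for all maximal ideals $\mathfrak m\ne\mathfrak m_0$. Then the $R$-module $D=R\otimes_BL=L\oplus(E\otimes_BL)$ is divisible.
\end{lem}
\begin{proof}
Let $0\ne r\in R$, and let $d=(l,u)\in D$ be killed by $\ann_R r$. We show that $d\in rD$.

Suppose $r\notin E$. Since $cE=E$ for all nonzero $c\in B$, we may multiply $r$ by a unit and assume $r=c\in B$. Then $\ann_Rr=E[c]$. For $\mathfrak m\ne\mathfrak m_0$, the coordinates of $l$ in a basis of $L_{\mathfrak m}$ annihilate $E_{\mathfrak m}[c]$, so they lie in $cB_{\mathfrak m}$. Every prime of height one is contained in such an $\mathfrak m$, and $L$ is the intersection of its localizations at those primes. Hence $l\in cL$, and $d\in cD$.

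Suppose $r\in E$, and put $J=\ann_Br$, so that $\ann_Rr=J\oplus E$. From $Ed=0$ we get $l=0$. From $Ju=0$ and local freeness we get $u\in E[J]\otimes_BL$. By Matlis duality, $E[J]=\Hom_B(B/J,E)$ has the same finite length as $B/J\cong Br$. Thus $E[J]=Br$, and $d\in rD$.
\end{proof}

\begin{thm}\label{notdual}
Over the commutative ring $R$ the following hold.
\begin{enumerate}[\upshape(1)]
\item The definable subcategories generated by $\Div$ and $\Tf$ are not dual.
\item There is a $\Tf$-atomic torsion module that is not $\Div$-Mittag-Leffler.
\end{enumerate}
\end{thm}
\begin{proof}
Let $F$ be torsion-free and $y\in F$ with $\mathfrak m_0^ny=0$. As $x_1^ny=0$, we have $y\in E[x_1^n]F\subseteq EF$. So $y$ is also killed by an ideal of $B$ comaximal with $\mathfrak m_0^n$, whence $y=0$.

(1) In particular, the pp implication $x_1y=x_2y=x_3y=0\rightarrow y=0$ holds in $\Tf$. Its elementary dual says of a module $D$ that $D=Dx_1+Dx_2+Dx_3$. This fails for $D=R$, which is divisible by the lemma.

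(2) Regard $N=E_{\mathfrak m_0}$ as an $R$-module with $EN=0$. Every tuple in $N$ is killed by some $\mathfrak m_0^n$, and in torsion-free modules this pp condition defines $0$. Hence $N$ is torsion and $\Tf$-atomic.

For $i\geq1$ let $L_i=B^3/B(x_1^i,x_2^i,x_3^i)$. The Koszul complex shows that $L_i$ is a second syzygy, hence reflexive. It is locally free away from $\mathfrak m_0$. So $D_i=R\otimes_BL_i$ is divisible. For every submodule $N_0\subseteq N$,
\begin{equation}\label{tens}
D_i\otimes_RN_0=N_0^3\big/\{(x_1^iy,x_2^iy,x_3^iy):y\in N_0\}.
\end{equation}
View $N$ as the module of inverse polynomials $k[x_1^{-1},x_2^{-1},x_3^{-1}]$, with socle generator $s=1$. Let $e_i\in D_i$ be the class of $(1,0,0)$, and put $\xi=(e_i)_i\otimes s\in(\prod D_i)\otimes_RN$. Taking $y=x_1^{-i}$ in \eqref{tens} shows that $\xi$ maps to zero in every $D_i\otimes_RN$.

If $\xi$ were zero, it would vanish in $(\prod D_i)\otimes_RN_0$ for some finitely generated $N_0$ containing $s$. But for large $i$ the elements $x_j^i$ kill $N_0$, and then $e_i\otimes s\ne0$ in $D_i\otimes_RN_0=N_0^3$. So $\xi\neq0$, and $N$ is not $\Div$-Mittag-Leffler.
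\end{proof}

\begin{rem}
By (2), the assertion in \cite[Prop.~5.1]{Rot} that torsion modules are $\Div$-Mittag-Leffler requires a hypothesis on the ring. Right P-coherence suffices, because character modules of divisible modules are then torsion-free \cite[Thm.~4.4]{Rot}. This covers the semi-hereditary rings to which the assertion is applied there.
\end{rem}

\section{Concluding remarks}

All our RD-domains that are not Ore satisfy $R^2\cong R^3$, and all arise from infinite constructions. We do not know whether such a domain can have invariant basis number, or whether it can be finitely generated as an algebra. As for \cite[Quest.~4.6]{Rot}, Theorem~\ref{notdual} shows that duality of the two definable subcategories is a proper restriction on the ring. A ring-theoretic description of that restriction remains to be found.

\begin{thebibliography}{HNN}

\bibitem[Ber]{Ber} G.~M. Bergman, Coproducts and some universal ring constructions, Trans. Amer. Math. Soc. 200 (1974), 33--88.

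\bibitem[Co1]{CoIBN} P.~M. Cohn, Some remarks on the invariant basis property, Topology 5 (1966), 215--228.

\bibitem[Co2]{CoFIR} P.~M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge Univ. Press, 2006.

\bibitem[CQ]{CQ} J. Cuntz and D. Quillen, Algebra extensions and nonsingularity, J. Amer. Math. Soc. 8 (1995), 251--289.

\bibitem[HM]{HM} C. H\"agg and A. M\"ortberg, A B\'ezout domain that is not an elementary divisor domain, arXiv:2609.35229.

\bibitem[Hat]{Hat} A. Hattori, A foundation of torsion theory for modules over general rings, Nagoya Math. J. 17 (1960), 147--158.

\bibitem[HNN]{HNN} G. Higman, B.~H. Neumann, and H. Neumann, Embedding theorems for groups, J. London Math. Soc. 24 (1949), 247--254.

\bibitem[Hod]{Hod} W. Hodges, \emph{Model Theory}, Cambridge Univ. Press, 1993.

\bibitem[Lea]{Lea} W.~G. Leavitt, Modules without invariant basis number, Proc. Amer. Math. Soc. 8 (1957), 322--328.

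\bibitem[Pre]{Pre} M. Prest, \emph{Purity, Spectra and Localisation}, Cambridge Univ. Press, 2009.

\bibitem[Pun]{Pun} G. Puninski, Some model theory over a nearly simple uniserial domain and decompositions of serial modules, J. Pure Appl. Algebra 163 (2001), 319--337.

\bibitem[PPR]{PPR} G. Puninski, M. Prest, and Ph. Rothmaler, Rings described by various purities, Comm. Algebra 27 (1999), 2127--2162.

\bibitem[Rot]{Rot} Ph. Rothmaler, Torsion-free, divisible, and Mittag-Leffler modules, Comm. Algebra 43 (2015), 3342--3364. Statements and numbering are quoted from arXiv:1301.0961.

\bibitem[War]{War} R.~B. Warfield, Jr., Purity and algebraic compactness for modules, Pacific J. Math. 28 (1969), 699--719.

\end{thebibliography}

\end{document}
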